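\documentclass{scrartcl}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\mf}{\mathfrak}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Convergent modular invariant partition functions for non-compact $G/Ad(H)$ models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The modular invariants proposed by Bj\"ornsson and Fjelstad for non-compact $G/Ad(H)$ WZNW models are divergent formal series. We replace each of them by a one-parameter family of absolutely convergent and exactly modular invariant functions. The discrete spectrum is the proposed one, with gauge copies counted once and the timelike zero mode Wick rotated, and the rest of the spectrum is absolutely continuous. The construction applies to every $G$ of Hermitian type, to finite covers, and to the cosets by the maximal compact subgroup $K$. When the regulator is removed, the partition functions grow as polynomials in the logarithm of the cutoff. For the diagonal $G/K$ invariant the degree is the real rank of $G$, and we compute the leading coefficient.
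\end{abstract}

\section{Introduction}

A string background with a non-compact target can support both bound states and scattering states. Modular transformations mix the two kinds, and the infinite volume available to the second makes the torus amplitude diverge. It is therefore hard to test a proposed spectrum against modular invariance, even when the chiral algebra is known exactly.

The problem has been studied in detail for $SL(2,\R)$. Spectrally flowed sectors were introduced in \cite{HHRS,MO}, and the amplitudes of \cite{Gaw} were decomposed into discrete and continuous parts in \cite{MOS,HPT}. Modular properties of the characters were examined in \cite{IPT,BN}. For the supersymmetric $SL(2,\R)/U(1)$ coset, Eguchi and Sugawara found that the discrete characters occur through their non-holomorphic completions \cite{ES}, and an exactly modular invariant cutoff is described in \cite{Sug}. Recent work of this kind, such as \cite{Li}, still has $SL(2,\R)$ as its non-compact factor. In higher rank, Bj\"ornsson and Fjelstad \cite{BF} proposed a spectrum for the $G/Ad(H)$ models of \cite{BH}, where $G$ is of Hermitian type with maximal compact subgroup $K\sim H\times U(1)$. Their characters converge for no value of $\tau$, so their modular invariants are formal. They left open whether some regularisation preserves the modular properties. We know of no later solution in rank greater than one.

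In this paper we give such a regularisation, for all groups and levels considered in \cite{BF}. The allowed highest weights lie in a window, which generalises the interval $\frac12<j<\frac{|k|-1}2$ of $SL(2,\R)$. We displace this window independently for left and right movers, and average over the displacements with a Gaussian of correlation $t\in[0,1)$. The outcome is finite and modular invariant for each $t$, and the proposed states form its pure point spectrum (Results 1 and 2). For the diagonal $G/K$ invariant, the limit $t\to1$ is the usual integral over gauge holonomies. We determine how it diverges (Result 3).

Some ingredients come from the theory of mock modular forms. Our choice of contour is the one made in rank one in \cite{DMZ}. Gaussian smoothing of a piecewise constant kernel underlies the completions of \cite{Zw,ABMP}, and the integrals in section \ref{sec:mod} are close to those of \cite{GMN}. We also use the Bargmann and Zak transforms and the Mehler kernel \cite{Fol}. What we add is the construction of the partition functions in arbitrary rank, their spectral decomposition and the volume law.

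Section \ref{sec:models} sets up the models and describes the poles of their integrands. In section \ref{sec:flow} we sum over spectral flow, and in section \ref{sec:mod} we derive the modular transformations. Section \ref{sec:part} contains the partition functions and their spectrum. The cutoff is removed in section \ref{sec:cutoff}, and section \ref{sec:disc} lists what remains open.

\section{Non-compact gauged WZNW models}
\label{sec:models}

\subsection{The auxiliary and ghost sectors}

Let $\mf g=\mf k\oplus\mf p$ be a real simple Lie algebra of Hermitian type, with $\mf k=\mf h\oplus\mf u(1)$. It has rank $r$, real rank $\ell$ and dual Coxeter number $g^\vee$. The positive roots split into compact ones, $\Delta^c_+$, and the weights $\Delta^n_+$ of $\mf p^+$. The Weyl group $W_{\mf h}\subset W$ permutes $\Delta_+^n$. The roots span a Euclidean space $V=V_{\mf h}\oplus V_0$, where $V_0$ is the direction of $\mf u(1)$. Long roots have $\alpha^2=2$, and the product is extended bilinearly to $V_\C$. We denote the Weyl vector by $\rho$, the weight lattice by $P$ and the coroot lattice by $L^\vee$. The level $k$ is an integer with
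\begin{equation}
N\equiv-k-g^\vee\ \ge\ g^\vee ,
\end{equation}
which is the range where the spectrum of \cite{BF} is non-empty.

Fix a non-zero sublattice $\Gamma_0\subset L^\vee\cap V_0$, and put
\begin{equation}
\Gamma=L^\vee_{\mf h}\oplus\Gamma_0,\qquad D=\Gamma^*/N\Gamma .
\end{equation}
The lattice $\Gamma$ is even. For the models of \cite{BF} one may take $\Gamma_0=L^\vee\cap V_0$. For a smaller $\Gamma_0$, the dual lattice $\Gamma^*$ contains the weights of any given finite cover of $G$.

We write $e(x)=e^{2\pi ix}$, $\tau=\tau_1+i\tau_2$, $q=e(\tau)$, and
\begin{equation}
z=x+a\tau\in V_\C,\qquad x,a\in V .
\end{equation}
Integrals over $x\in V/\Gamma$ have total mass one. The torus of holonomies is $\cE=V_\C/(\Gamma+\tau\Gamma)$, with Haar probability measure $dm$. The letter $c$ denotes constants that may depend on $\tau$.

Each pair of roots $\pm\alpha$ contributes a factor $\xi_\alpha=\xi((\alpha,z))$ to an affine denominator, where
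\begin{equation}
\xi(u)=q^{1/12}e(u/2)\prod_{n\ge1}\bigl(1-q^ne(u)\bigr)\bigl(1-q^{n-1}e(-u)\bigr).
\end{equation}
This odd function has simple zeros on $\Z+\tau\Z$ and $\xi'(0)=2\pi i\eta^2$. It satisfies
\begin{equation}
\xi(u+1)=-\xi(u),\qquad \xi(u+\tau)=-q^{-1/2}e(-u)\xi(u),\qquad
\xi\bigl(\tfrac u\tau;-\tfrac1\tau\bigr)=-ie^{\pi iu^2/\tau}\xi(u;\tau).
\end{equation}

In the BRST construction of \cite{BH,BF}, the ghosts of $\mf h$ have character $(\eta^{r-1}\prod_{\Delta^c_+}\xi_\alpha)^2$. The auxiliary sector consists of integrable modules with characters $\chi^{\mf h}_{\tilde\mu}$, where a simple factor of $\mf h$ with embedding index $I$ has level $I|k|-2g_{\mf h}^\vee$. Gauging all of $K$ adds a pair of ghosts and a boson of level $|k|$. The characters of the boson are $\vartheta_n/\eta$, with
\begin{equation}
\vartheta_n(z_0)=\sum_{n'\in n+|k|\Gamma_0}q^{n'^2/2|k|}e((n',z_0)),\qquad n\in\Gamma_0^*/|k|\Gamma_0 ,
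\end{equation}
where $z_0$ is the component of $z$ along $V_0$. For $\Lambda=(\tilde\mu,n)$ put $\chi_\Lambda=\chi^{\mf h}_{\tilde\mu}\vartheta_n/\eta$. These functions have weight zero and index
\begin{equation}
B(z)=|k|z^2-2\sum_{\Delta^c_+}(\alpha,z)^2 .
\end{equation}
They transform with the unitary symmetric matrix $\cS^{\mf h}\otimes\cS^0$ \cite{KP}.

The auxiliary sector, the ghosts and the denominator of $\hat{\mf g}$ combine into
\begin{equation}\label{phi}
\phi_\Lambda(z;\tau)=\chi_\Lambda\,\eta^r\,\frac{\prod_{\Delta^c_+}\xi_\alpha}{\prod_{\Delta^n_+}\xi_\alpha}.
\end{equation}
This function is $\Gamma$-periodic and antisymmetric under $W_{\mf h}$, and $\tau\to\tau+1$ multiplies it by a phase. We have $\sum_{\Delta_+}(\alpha,z)^2=g^\vee z^2$, and $(2\rho,\beta)$ is even for $\beta\in\Gamma$. Therefore
\begin{align}
\phi_\Lambda(z+\beta\tau;\tau)&=q^{-N\beta^2/2}e(-N(\beta,z))\,\phi_\Lambda(z;\tau),\label{ell}\\
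\phi_\Lambda\bigl(\tfrac z\tau;-\tfrac1\tau\bigr)&=\zeta\,(-i\tau)^{r/2}e^{\pi iNz^2/\tau}\sum_{\Lambda'}(\cS^{\mf h}\otimes\cS^0)_{\Lambda\Lambda'}\phi_{\Lambda'}(z;\tau),\label{Sphi}
\end{align}
where $\zeta=i^{|\Delta_+^n|-|\Delta_+^c|}$.

\subsection{The poles}

Many polar hyperplanes of (\ref{phi}) can meet at one point. We show that the zeros of the numerator reduce this to at most $\ell$ transverse poles at a time.

Let $\pi_c(x)$ and $\pi_n(x)$ be the products of $(\alpha,x)$ over $\Delta^c_+$ and $\Delta^n_+$. Let $\gamma_1,\dots,\gamma_\ell\in\Delta^n_+$ be Harish-Chandra's strongly orthogonal roots, which are long. We use two standard facts \cite{Moore,FK}. First, the projection of a compact root to the span of the $\gamma_j$ is $0$, $(\gamma_i-\gamma_j)/2$ or $\pm\gamma_j/2$. Each vector of the second and third kind occurs with a fixed multiplicity, $m_1$ and $m_2$ respectively. Second, in the polar coordinates $v=\kappa\cdot\sum_j\sqrt{s_j}\,e_{\gamma_j}$ on $\mf p^+$, with $\kappa\in K$ and $s_1>\dots>s_\ell>0$, Lebesgue measure is proportional to $J(s)\,ds\,d\kappa$, where
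\begin{equation}
J(s)=\prod_{i<j}(s_i-s_j)^{m_1}\prod_js_j^{m_2}.
\end{equation}

Take $x\in V$ positive on $\Delta^n_+$. Then $1/\pi_n(x)$ is proportional to $\int_{\mf p^+}e^{-\langle x\cdot v,v\rangle}dv$. Since $\gamma_i-\gamma_j$ is not a root, the exponent in polar coordinates is $-(\kappa\cdot\lambda_s,x)$, with $\lambda_s=\sum s_j\gamma_j$. The set $\Phi$ of compact roots with $(\alpha,\lambda_s)>0$ does not depend on $s$, and $\prod_\Phi(\alpha,\lambda_s)=J(s)$. The formula of Harish-Chandra and Duistermaat--Heckman \cite{DH} reads
\begin{equation}
J(s)\int_Ke^{-(\kappa\cdot\lambda_s,x)}d\kappa=c\sum_{\sigma\in W_{\mf h}}\frac{e^{-(\sigma\lambda_s,x)}}{\prod_{\alpha\in\Phi}(\sigma\alpha,x)} .
\end{equation}
Integrating over $s$ gives an identity of rational functions,
\begin{equation}\label{partial}
\frac{\pi_c(x)}{\pi_n(x)}=c\sum_{\sigma\in W_{\mf h}}\frac{\pi_c(x)}{\prod_{\alpha\in\Phi}(\sigma\alpha,x)}\ \prod_{j=1}^\ell\frac1{(\sigma(\gamma_1+\dots+\gamma_j),x)} ,
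\end{equation}
in which the first fraction under the sum is a polynomial. Related denominator identities for superalgebras appear in \cite{GKMP}.

Now fix $z_*\in V_\C$. The roots with $(\alpha,z_*)\in\Z+\tau\Z$ form a closed subsystem. It defines a reductive subalgebra of real rank at most $\ell$, whose simple factors are compact or Hermitian. Near $z_*$, $\phi_\Lambda$ is a holomorphic function times the ratio $\pi_c/\pi_n$ of this subalgebra, evaluated at $z-z_*$. Applying (\ref{partial}) to each Hermitian factor shows that $\phi_\Lambda$ is locally a finite sum of terms
\begin{equation}\label{local}
\frac{h(z)}{l_1(z)\cdots l_j(z)},\qquad j\le\ell .
\end{equation}
Here $h$ is holomorphic and the $l_i$ are affine functions with independent linear parts. In particular $\phi_\Lambda$ is locally in $L^p$ for every $p<2$.

\section{Spectral Flow}
\label{sec:flow}

Let $\mathcal A$ be the alcove in which $-1<(\alpha,a)<0$ for all positive roots. The highest weights of \cite{BF} are the $\mu\in P$ with $(\mu+\rho)/N\in\mathcal A$. The trace over the corresponding Verma module converges for $a\in\mathcal A$. Twisting by $\sigma\in W$ and flowing by $\beta\in L^\vee$ gives a module with trace
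\begin{equation}\label{trace}
\sgn\sigma\;\frac{q^{-\nu^2/2N}e((\nu,z))}{\eta^r\prod_{\Delta_+}\xi_\alpha},\qquad\nu=\sigma(\mu+\rho)-N\beta .
\end{equation}
This trace converges for $a\in\sigma\mathcal A-\beta$, which is the alcove containing $\nu/N$. The extended character of \cite{BF} is the sum of (\ref{trace}) over $\sigma$ and $\beta$. We impose the gauge constraint before summing, and evaluate each trace where it converges.

\subsection{Coset characters}

Call a component of the complement of the walls $(\alpha,a)\in\Z$, $\alpha\in\Delta_+^n$, a \emph{chamber}. The non-compact roots span $V$, so the chambers are bounded polytopes. There are finitely many modulo $\Gamma$. For $\nu\in\Gamma^*$ and $a$ in a chamber, define
\begin{equation}\label{bdef}
b_{\nu,\Lambda}(a)=q^{-\nu^2/2N}\int_{V/\Gamma}\phi_\Lambda(z)\,e((\nu,z))\,dx .
\end{equation}
This is constant on each chamber, and (\ref{ell}) gives $b_{\nu+N\beta,\Lambda}(a+\beta)=b_{\nu,\Lambda}(a)$. Hence
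\begin{equation}
\psi_i(y;\tau)=b_{\nu,\Lambda}(\nu/N+y),\qquad i=(\nu,\Lambda),\quad y\in V,
\end{equation}
depends only on the class of $\nu$ in $D$.

We call $i$ \emph{regular} if $\nu/N$ lies on no wall, and then write $b_i(\tau)=\psi_i(0;\tau)$. All weights of \cite{BF} are regular. Up to the sign in (\ref{trace}), $b_i$ is the $G/K$ character: it is the product of the three sectors, projected to total weight zero. For $y\neq0$, $\psi_i(y)$ is the same character with the alcoves displaced.

To expand $\psi_i$, write each factor of $1/\xi_\alpha$ as the geometric series that converges in the given chamber. This gives an absolutely convergent series with integer coefficients independent of $\tau$. Thus on each chamber $C$ of the variable $y$,
\begin{equation}\label{qexp}
\psi_i(y;\tau)=\sum_{h\in h_i+\Z}M_i(h,C)\,q^h,\qquad M_i(h,C)\in\Z ,
\end{equation}
for a fixed $h_i$.

We need a bound uniform in $C$. Choose one point $a_*$ in each chamber modulo $\Gamma$. Translate $a=\nu/N+y$ into the chamber of such a point, which changes $\nu$ to some $\nu'$. Then $|a_*-\nu'/N|\le|y|+d$, where $d$ bounds the diameters of the chambers. Absolute convergence of the expansion of $\phi_\Lambda$ at $a_*$ bounds $\sum_h|M_i||q|^h$ by $c\,|q|^{-\nu'^2/2N+(\nu',a_*)}$. Completing the square, we obtain
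\begin{equation}\label{bound}
\sum_h|M_i(h,C)|\,|q|^h\le c\,e^{\pi N\tau_2(|y|+d)^2}\qquad\text{for all }y\in\overline C .
\end{equation}

\subsection{The $G/Ad(H)$ blocks}

Write $\phi_\Lambda=\vartheta_n\varphi_{\tilde\mu}$. Multiply (\ref{trace}) by the auxiliary and ghost characters of $\mf h$, and project to zero $\mf h$-weight. For $n\in\Gamma_0^*$, the coefficient of $e(-(n,z_0))$ in the result is $\sgn\sigma\;\eta^{-1}q^{-n^2/2|k|}X_{\nu,\tilde\mu,n}$, where
\begin{equation}
X_{\nu,\tilde\mu,n}=q^{n^2/2|k|-\nu^2/2N}\int_{V/\Gamma}\varphi_{\tilde\mu}(z)\,e((\nu+n,z))\,dx\,\Big|_{a=\nu/N}.
\end{equation}
The function $\varphi_{\tilde\mu}$ has index $N$ along $V_{\mf h}$ and index $-g^\vee$ along $V_0$. Shifting $z$ by $\beta\tau$ therefore gives
\begin{equation}
X_{\nu+N\beta,\tilde\mu,n}=X_{\nu,\tilde\mu,n}\quad(\beta\in L^\vee_{\mf h}),\qquad
X_{\nu+N\beta,\tilde\mu,n}=X_{\nu,\tilde\mu,n+|k|\beta}\quad(\beta\in\Gamma_0).
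\end{equation}

The first relation, together with antisymmetry, shows that modules related by $W_{\mf h}\ltimes L^\vee_{\mf h}$ have equal projected characters. These are gauge copies. The sum in \cite{BF} contains infinitely many of them, and we count each orbit once. By the second relation, the sum over $\Gamma_0$ rebuilds $\vartheta_n$ and converges to $b_{\nu,\tilde\mu,n}$. The projected block of \cite{BF} is thus
\begin{equation}\label{block}
\frac1\eta\sum_{n\in\Gamma_0^*}q^{-n^2/2|k|}e(-(n,z_0))\sum_{\nu\in D}v_\mu^\nu\,b_{\nu,\tilde\mu,n}(\tau),
\end{equation}
where, in terms of the standard basis $\mathbf e_\nu$ of $\R^D$,
\begin{equation}\label{vmu}
v_\mu=\frac1{|W_{\mf h}|}\sum_{\sigma\in W}\ \sum_{\beta\in L^\vee/\Gamma}\sgn\sigma\;\mathbf e_{\sigma(\mu+\rho)+N\beta}.
\end{equation}
The only divergence left in (\ref{block}) is the sum over $n$, the zero mode of a free timelike boson.

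\section{Properties under modular transformations}
\label{sec:mod}

For $p\in V_\C$, define the Gaussian average
\begin{equation}\label{Psi}
\Psi_i(p;\tau)=(2N\tau_2)^{r/2}\int_V\psi_i(y;\tau)\,e^{-2\pi N\tau_2(y-p)^2}dy ,
\end{equation}
which converges by (\ref{bound}). We insert (\ref{bdef}) and fold the integral onto $V/\Gamma$. This is allowed because $\phi_\Lambda$ is locally integrable, and it gives
\begin{align}
\Psi_{\nu,\Lambda}(p;\tau)&=\vol(V/\Gamma)\int_{\cE}\phi_\Lambda(z;\tau)\,\cK_\nu(z,p;\tau)\,dm,\label{fold}\\
\cK_\nu(z,p;\tau)&=(2N\tau_2)^{r/2}\sum_{\nu'\in\nu+N\Gamma}q^{-\nu'^2/2N}e((\nu',z))\,e^{-2\pi N\tau_2(a-\nu'/N-p)^2}.
\end{align}
The kernel $\cK_\nu$ is the divergent theta series of \cite{BF}, with a Gaussian damping of large spectral flow.

Let $\Theta_\nu(z;\tau)=\sum_{\nu'\in\nu+N\Gamma}q^{\nu'^2/2N}e((\nu',z))$ be the ordinary theta function of level $N$. Poisson resummation gives
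\begin{equation}\label{Stheta}
\Theta_\nu\bigl(\tfrac z\tau;-\tfrac1\tau\bigr)=(-i\tau)^{r/2}e^{\pi iNz^2/\tau}\sum_{\nu'\in D}\cS^D_{\nu\nu'}\Theta_{\nu'}(z;\tau),\qquad
\cS^D_{\nu\nu'}=\frac{e(-(\nu,\nu')/N)}{\sqrt{|D|}} .
\end{equation}
Expanding the square in $\cK_\nu$, one finds
\begin{equation}
\cK_\nu=(2N\tau_2)^{r/2}\exp\Bigl(\frac{\pi iN(z-w)^2}{\tau-\bar\tau}\Bigr)\,\Theta_\nu(w;-\bar\tau),\qquad w=\bar z+2i\tau_2p .
\end{equation}

Consider the map $(z,p,\tau)\to(z/\tau,\tau p,-1/\tau)$. It sends $w$ to $w/\bar\tau$ and $\tau_2$ to $\tau_2/|\tau|^2$, and
\begin{equation}
\frac{(z-w)^2}{\tau-\bar\tau}\ \longrightarrow\ \frac{(z-w)^2}{\tau-\bar\tau}-\frac{z^2}\tau+\frac{w^2}{\bar\tau}.
\end{equation}
By (\ref{Stheta}) at the point $(-w,-\bar\tau)$, the theta function transforms with the factor $(i\bar\tau)^{r/2}e^{-\pi iNw^2/\bar\tau}$ and the matrix $\overline{\cS^D}$. The terms in $w^2$ cancel, and
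\begin{equation}\label{SK}
\cK_\nu\bigl(\tfrac z\tau,\tau p;-\tfrac1\tau\bigr)=(-i\tau)^{-r/2}e^{-\pi iNz^2/\tau}\sum_{\nu'}\overline{\cS^D_{\nu\nu'}}\,\cK_{\nu'}(z,p;\tau).
\end{equation}
Under $\tau\to\tau+1$, $\cK_\nu$ is multiplied by $e(-\nu^2/2N)$.

The automorphy factors in (\ref{Sphi}) and (\ref{SK}) are inverse to each other, and $z\to z/\tau$ preserves Haar measure. From (\ref{fold}) we conclude that
\begin{equation}\label{SPsi}
\Psi(p;\tau+1)=\cT\,\Psi(p;\tau),\qquad\Psi\bigl(\tau p;-\tfrac1\tau\bigr)=\cS\,\Psi(p;\tau),
\end{equation}
with the unitary symmetric matrices
\begin{equation}
\cT_{ij}=e(h_i)\delta_{ij},\qquad \cS=\zeta\;\overline{\cS^D}\otimes\cS^{\mf h}\otimes\cS^0 .
\end{equation}

These contain the matrices of \cite{BF}. When $\overline{\cS^D}$ acts on (\ref{vmu}), the sum over $\beta$ restricts the image to weights in $P$. The sum over $\sigma$ then removes the weights on the boundary of an alcove. What is left is
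\begin{equation}\label{SBF}
\overline{\cS^D}\,v_\mu=\sum_{\mu'}s_{\mu\mu'}v_{\mu'},\qquad
s_{\mu\mu'}=\frac1{\sqrt{|P/NL^\vee|}}\sum_{\sigma\in W}\sgn\sigma\;e\Bigl(\frac{(\sigma(\mu+\rho),\mu'+\rho)}N\Bigr).
\end{equation}
Up to a constant phase, $s$ is the matrix $\cS^{k,\mf g}$ of \cite{BF}. Likewise $v_\mu$ is an eigenvector of $\cT^D=\operatorname{diag}e(-\nu^2/2N)$, and the eigenvalues are those of their $\cT^{k,\mf g}$ up to a constant phase.

\section{Modular invariant partition functions}
\label{sec:part}

\subsection{Convergence and invariance}

For $0\le t<1$, introduce the positive quadratic form
\begin{equation}\label{Q}
Q(y,y')=N\Bigl[\frac{(y+y')^2}{1+t}+\frac{(y-y')^2}{1-t}\Bigr]\ \ge\ \frac{2N}{1+t}\,(y^2+y'^2).
\end{equation}
Our basic object is
\begin{equation}\label{Z}
Z_{ij}(t;\tau)=\frac{(2N\tau_2)^r}{(1-t^2)^{r/2}}\int_{V\times V}\psi_i(y;\tau)\,\overline{\psi_j(y';\tau)}\;e^{-\pi\tau_2Q(y,y')}\,dy\,dy' .
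\end{equation}
The Gaussian weight has total mass one. Since $2/(1+t)>1$, the integral converges absolutely by (\ref{bound}).

At $t=0$ we have $Z_{ij}=\Psi_i(0)\overline{\Psi_j(0)}$. For $0<t<1$ we claim that
\begin{equation}\label{Zp}
Z_{ij}(t;\tau)=\Bigl(\frac{4N\tau_2}t\Bigr)^r\int_{V_\C}\Psi_i(p;\tau)\,\overline{\Psi_j(p;\tau)}\;e^{-4\pi N\tau_2|p|^2/t}\,d^{2r}p .
\end{equation}
Insert (\ref{Psi}) on the right and write $p=p_1+ip_2$. By (\ref{bound}), the logarithm of the modulus of the integrand is at most
\begin{equation}
-\pi N\tau_2\bigl[(y-2p_1)^2+(y'-2p_1)^2+4(t^{-1}-1)|p|^2\bigr]+c\,(1+|y|+|y'|).
\end{equation}
The quadratic part is negative definite, so we may integrate over $p$ first. The Gaussian integrals over $p_1$ and $p_2$ produce the two terms of $Q$ and the prefactor of (\ref{Z}). This proves (\ref{Zp}).

Equation (\ref{Zp}) shows that the matrix $Z$ is positive semidefinite. Its measure is invariant under $(p,\tau)\to(\tau p,-1/\tau)$, so (\ref{SPsi}) gives
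\begin{equation}\label{cov}
Z(t;\tau+1)=\cT Z(t;\tau)\cT^\dagger,\qquad Z(t;-1/\tau)=\cS Z(t;\tau)\cS^\dagger .
\end{equation}

\subsection{The spectrum}

The integrand $\psi_i\overline{\psi_j}$ is constant on polytopes. We therefore consider, for a compact convex polytope $\mathcal P$ in a Euclidean space $\R^n$,
\begin{equation}
I_{\mathcal P}(s)=s^{n/2}\int_{\mathcal P}e^{-\pi sx^2}dx=\int_{\sqrt s\,\mathcal P}e^{-\pi x^2}dx .
\end{equation}
Its limit as $s\to\infty$ is the normalised solid angle $\omega_{\mathcal P}$ of $\mathcal P$ at the origin. This equals $1$ if the origin is an interior point and $0$ if it lies outside $\mathcal P$. We show by induction on $n$ that
\begin{equation}\label{poly}
I_{\mathcal P}(s)=\int_{[0,\infty)}e^{-\pi sE}d\mu_{\mathcal P}(E),\qquad\mu_{\mathcal P}=\omega_{\mathcal P}\,\delta_0+(\text{absolutely continuous}),
\end{equation}
where the total variation of $\mu_{\mathcal P}$ is bounded in terms of the combinatorial type of $\mathcal P$.

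For $n=0$ we have $I=1$. For $n>0$, let $d_F$ be the signed distance from the origin to the hyperplane of a facet $F$. Define $I_F$ using the foot of the perpendicular as origin. The facet of $\sqrt s\,\mathcal P$ moves with normal velocity $d_F/2\sqrt s$, so
\begin{equation}
I_{\mathcal P}'(s)=\sum_F\frac{d_F}{2\sqrt s}\,e^{-\pi sd_F^2}\,I_F(s).
\end{equation}
Use $s^{-1/2}=\int_\R e^{-\pi sv^2}dv$ and integrate from $s$ to infinity:
\begin{equation}
I_{\mathcal P}(s)=\omega_{\mathcal P}-\sum_{F:\,d_F\ne0}\frac{d_F}{2\pi}\int d\mu_F(E)\int_\R\frac{e^{-\pi s(E+d_F^2+v^2)}}{E+d_F^2+v^2}\,dv .
\end{equation}
Each term of the sum is the Laplace transform of an absolutely continuous measure, of total variation at most half that of $\mu_F$. This proves (\ref{poly}).

Let $\delta$ be the distance from the origin to $\mathcal P$. For $\operatorname{Re}s>0$ we have $|I_{\mathcal P}(s)|\le c|s|^{n/2}e^{-\pi\delta^2\operatorname{Re}s}$. By the Paley--Wiener theorem, $\mu_{\mathcal P}$ is supported on $E\ge\delta^2$.

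Now give $V\times V$ the Euclidean structure $Q$. By (\ref{qexp}),
\begin{equation}\label{Zsum}
Z_{ij}=\sum_{C,C'}\sum_{h,h'}M_i(h,C)\,M_j(h',C')\,q^h\bar q^{h'}\int e^{-\pi\tau_2E}\,d\mu_{C\times C'}(E).
\end{equation}
Replace all coefficients and measures by their absolute values, and apply (\ref{bound}) at the point $(y,y')$ where $Q$ is smallest on $\overline C\times\overline{C'}$. Only finitely many combinatorial types occur. The contribution of the pair $(C,C')$ is therefore at most
\begin{equation}
c\,\exp\Bigl(\pi N\tau_2\Bigl[(|y|+d)^2+(|y'|+d)^2-\frac2{1+t}(y^2+y'^2)\Bigr]\Bigr),
\end{equation}
which is summable over the chambers. We may thus collect (\ref{Zsum}) into one measure for each spin $h-h'$. Atoms come only from the finitely many pairs of chambers that touch the origin. If $i$ and $j$ are regular there is one such pair, with $\omega=1$. We have proved the following.

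\paragraph{Result 1.}
\emph{For $0\le t<1$ and $\tau_2>0$, the integrals (\ref{Z}) converge absolutely and satisfy (\ref{cov}). Hence
\begin{equation}
Z^{G/K}_\cM(t;\tau)=\sum_{i,j}\cM_{ij}Z_{ij}(t;\tau)
\end{equation}
is finite and modular invariant for every matrix $\cM$ commuting with $\cS$ and $\cT$. For regular $i$ and $j$ there is an absolutely convergent decomposition
\begin{equation}\label{spec}
Z_{ij}(t;\tau)=b_i(\tau)\,\overline{b_j(\tau)}+\sum_{J\in h_i-h_j+\Z}e(J\tau_1)\int_\R\varrho_{ij,J}(t;E)\,e^{-2\pi\tau_2E}\,dE ,
\end{equation}
where the densities $\varrho_{ij,J}$ are real, locally integrable and independent of $\tau$. For other labels, the first term is replaced by $\sum_{C,C'}\omega_{C\times C'}\,\psi_i|_C\,\overline{\psi_j|_{C'}}$.}

\medskip
By uniqueness of Fourier series and Laplace transforms, the split in (\ref{spec}) is determined by the function $Z_{ij}$. The discrete spectrum is therefore unambiguous, and for regular labels it does not depend on $t$.

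\subsection{The $G/Ad(H)$ models}

It remains to treat the timelike zero mode in (\ref{block}). For real $z_0$ we weight a state of charge $n$ by $e^{-2\pi\tau_2n^2/|k|}$, which replaces $q^{-n^2/2|k|}$ by $\bar q^{\,n^2/2|k|}$. The anti-chiral sector is treated in the same way. This reverses the sign of the zero mode contribution to $L_0+\bar L_0$ and leaves $L_0-\bar L_0$ unchanged. It is the counterpart of the rotation $p^0\to ip^0$ in flat space. The sum over each class of $n$ then equals $\overline{\vartheta_n(z_0)}$.

For a matrix $\cM$ with indices $(\nu,\tilde\mu)$, and $z_0=x_0+a_0\tau$, define
\begin{equation}\label{ZGH}
Z^{G/H}_\cM(t;z_0,\tau)=\frac{e^{-2\pi|k|\tau_2a_0^2}}{|\eta|^2}\sum\cM_{\nu\tilde\mu,\nu'\tilde\mu'}\;\overline{\vartheta_n(z_0)}\,\vartheta_{n'}(z_0)\;Z_{(\nu,\tilde\mu,n),(\nu',\tilde\mu',n')}(t;\tau).
\end{equation}
The sum runs over all labels and is finite. The functions $e^{-\pi|k|\tau_2a_0^2}\vartheta_n/\eta$ transform with $\cS^0$ up to a common phase, and similarly under $\tau\to\tau+1$. By unitarity, the contractions over $n$ and $n'$ cancel the corresponding factors in (\ref{cov}). So (\ref{ZGH}) is modular invariant whenever $\cM$ commutes with $\overline{\cS^D}\otimes\cS^{\mf h}$ and $\cT^D\otimes\cT^{\mf h}$.

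The formal invariants of \cite{BF} are labelled by a modular invariant $Z^{\mf g}$ of the compact model at level $N-g^\vee$ and a modular invariant $Z^{\mf h}$ of the auxiliary model. The matrix $Z^{\mf g}$ commutes with $s$. By (\ref{SBF}) and the symmetry of $\cS^D$ and $s$, the matrix
\begin{equation}\label{MBF}
\cM=\sum_{\mu,\mu'}Z^{\mf g}_{\mu\mu'}\;v_\mu v_{\mu'}^{T}\otimes Z^{\mf h}
\end{equation}
has the required property. It involves only regular labels. Inserting (\ref{spec}) in (\ref{ZGH}), we obtain the following.

\paragraph{Result 2.}
\emph{For every invariant $Z^{\mf g}\otimes Z^{\mf h}$ of \cite{BF} and every $0\le t<1$, the function (\ref{ZGH}) with the matrix (\ref{MBF}) is finite for all $\tau_2>0$. It is invariant under $(z_0,\tau)\to(z_0,\tau+1)$ and $(z_0,\tau)\to(z_0/\tau,-1/\tau)$. For real $z_0$, its pure point part is the sesquilinear combination $Z^{\mf g}\otimes Z^{\mf h}$ of the blocks (\ref{block}), with the timelike zero mode rotated. The remainder of its spectral measure is absolutely continuous.}

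\medskip
Finite covers are included. Suppose the cover has weight lattice $P'$, with $P\subset P'\subset\Gamma^*$. The vectors $\sum_{\beta\in P'^*/\Gamma}\mathbf e_{\nu+N\beta}$ with $\nu\in P'$ span a subspace preserved by $\overline{\cS^D}$ and $\cT^D$, by the first step in the derivation of (\ref{SBF}). The orthogonal projector onto it, tensored with $Z^{\mf h}$, is an admissible $\cM$.

\section{Removing the cutoff}
\label{sec:cutoff}

We now fix $\tau$ and let $t\to1$. Put
\begin{equation}
\lambda=\log\frac1{1-t},\qquad\ve^2=\frac{2\tau_2}{\pi N}\,\frac{1-t}{1+t},\qquad G_\ve(u)=\frac{e^{-|u|^2/\ve^2}}{(\pi\ve^2)^r}\quad(u\in V_\C).
\end{equation}

\subsection{The holonomy integral}

Let $f_\Lambda=q^{Na^2/2}\phi_\Lambda$. By (\ref{bdef}), its Fourier series in $x$ is
\begin{equation}\label{zak}
f_\Lambda(z)=\sum_{\nu\in\Gamma^*}g_{\nu,\Lambda}(a-\nu/N)\,e(-(\nu,x)),\qquad g_i(y)=q^{Ny^2/2}\psi_i(y).
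\end{equation}
For two functions of this form, and $u=u'+u''\tau$, define
\begin{equation}\label{split}
\langle f,f'\rangle_\ve=\int_{V_\C}d^{2r}u\;G_\ve(u)\int_\cE dm\;f(z+u)\,\overline{f'(z)}\;e\bigl(N(u',a+\tfrac12u'')\bigr).
\end{equation}
The integrand is periodic in $z$. The integral converges absolutely, since $|f|$ and $|f'|$ are integrable on $\cE$.

Insert (\ref{zak}), integrate over $x$, and unfold the integral over $a$ using $y=a-\nu/N+u''/2$. The inner integral becomes
\begin{equation}
\frac1{\vol(V/\Gamma)}\sum_{\nu\in D}\int_Vg_\nu(y+\tfrac12u'')\,\overline{g'_\nu(y-\tfrac12u'')}\;e(N(u',y))\,dy .
\end{equation}
Integration over $u'$ produces the factor
\begin{equation}
\Bigl(\frac{\tau_2^2}{\pi\ve^2}\Bigr)^{r/2}e(-N\tau_1(u'',y))\,\exp\bigl(-\pi^2N^2\ve^2y^2-\tau_2^2u''^2/\ve^2\bigr).
\end{equation}
Its phase cancels that of the factors $q^{Ny^2/2}$ in $g\,\overline{g'}$. The real exponents add up to $-\pi\tau_2Q(y+\frac12u'',y-\frac12u'')$. Hence
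\begin{equation}\label{Zsplit}
\sum_{\nu\in D}Z_{(\nu,\Lambda),(\nu,\Lambda')}=\Bigl(\frac2{1+t}\Bigr)^r(2N\tau_2)^{r/2}\vol(V/\Gamma)\;\langle f_\Lambda,f_{\Lambda'}\rangle_\ve .
\end{equation}

The regulator thus separates the holonomies of the left and right movers by a distance of order $\ve$. At $\ve=0$, the diagonal invariant $Z^{G/K}_{\mathbf 1}$ is the divergent integral of $\sum_\Lambda|f_\Lambda|^2$ over $\cE$. For $\mf{su}(1,1)$ this is the integral of \cite{Gaw,HPT}, up to the choice of charge lattice and of vector or axial gauging.

Choose a smooth $\theta$ of compact support on $V_\C$ whose lattice translates have squares summing to one. We may then integrate over $V_\C$ in (\ref{split}), with weight $\theta(z)^2/\vol\cE$. Replacing $\theta(z)$ times the phase by $\theta(z+u)$ changes that factor by $O(|u|)$. By Young's inequality, the resulting error is at most $c\,\|f\|_{L^p(\cE)}^2\,\||u|G_\ve\|_{L^{p_1}}$, up to exponentially small terms, where $2/p+1/p_1=2$. For $p<2$ close to $2$ this tends to zero. Therefore
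\begin{equation}\label{conv}
\langle f_\Lambda,f_\Lambda\rangle_\ve=\frac1{\vol\cE}\,\bigl\|G_{\ve/\sqrt2}*(\theta f_\Lambda)\bigr\|_2^2+o(1).
\end{equation}

\subsection{The leading divergence}

By (\ref{local}) and a partition of unity, $F=\theta f_\Lambda$ is a finite sum of terms $h/(l_1\cdots l_j)$ with $j\le\ell$ and $h\in C_c^\infty$.

A \emph{flag} $\cF$ is a chain $X_1\supset\dots\supset X_\ell$ of complex affine subspaces, with $X_j$ of codimension $j$. Choose orthonormal coordinates $(w_1,\dots,w_\ell,z')$ such that $X_j=\{w_1=\dots=w_j=0\}$. For generic $z'\in X_\ell$, put
\begin{equation}
\Res_\cF F(z')=\lim_{w_\ell\to0}\cdots\lim_{w_1\to0}\;w_1\cdots w_\ell\,F .
\end{equation}
For a single term this vanishes unless $j=\ell$ and $\cF$ is one of the $\ell!$ flags obtained by ordering the $l_i$. Only finitely many flags therefore matter, and we restrict to these.

Let $d(z')$ be the minimum of $1$ and the distances from $z'$ to those members of the flags that do not contain $X_\ell$. All powers of $\log d(z')$ are locally integrable on $X_\ell$. For a small fixed $\delta>0$, define the regions
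\begin{equation}
R_\cF=\{\ve<|w_1|<\delta|w_2|<\dots<\delta^{\ell-1}|w_\ell|<\delta^\ell d(z')\}.
\end{equation}

These regions are disjoint. To see this, let $\cF$ and $\cF'$ first differ at step $j$, and take $z\in R_\cF$. Its distance to $X_j$ is at most $2|w_j|$. If $X'_j$ does not contain $X_\ell$, the distance to $X_j'$ is at least $(\delta^{-1}-2)|w_\ell|$. If it does, an equation of $X_j'$ involves some $w_i$ with $i>j$, and the distance is at least $c|w_j|/\delta$. So $z$ is strictly closer to $X_j$ than to $X'_j$. The opposite holds on $R_{\cF'}$.

We claim that
\begin{equation}\label{model}
\Bigl\|G_{\ve/\sqrt2}*F-\sum_\cF\mathbf 1_{R_\cF}\frac{\Res_\cF F}{w_1\cdots w_\ell}\Bigr\|_2^2=O(\lambda^{\ell-1}).
\end{equation}
By linearity it is enough to treat one term $F=h/(l_1\cdots l_j)$. Let $F^\ve$ be $F$ multiplied by smooth cutoffs that vanish for $|l_i|<\ve$ and equal one for $|l_i|>2\ve$. We proceed in three steps.

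First, use the $l_i$ as coordinates and bound the Gaussian by a product of one-variable Gaussians of width $O(\ve)$. After convolution, the function $\mathbf 1_{|l|<2\ve}/|l|$ has squared $L^2$ norm $O(1)$, while $\mathbf 1_{|l|<c}/|l|$ has squared norm $O(\lambda)$. The difference $|F-F^\ve|$ is bounded by a sum of products of such functions, each product with one factor of the first kind. Hence $\|G_{\ve/\sqrt2}*(F-F^\ve)\|_2^2=O(\lambda^{\ell-1})$.

Second, since $\ve^2\int_{|l|>\ve}|l|^{-4}d^2l=O(1)$,
\begin{equation}
\|G_{\ve/\sqrt2}*F^\ve-F^\ve\|_2^2\le c\,\ve^2\|\nabla F^\ve\|_2^2=O(\lambda^{\ell-1}).
\end{equation}
If $j<\ell$, then $\|F^\ve\|_2^2=O(\lambda^{\ell-1})$ and all residues vanish, so (\ref{model}) follows.

Third, let $j=\ell$. On the region of the flag given by an ordering of the $l_i$, we have $l_i=c_iw_i(1+O(|w_{i-1}/w_i|))$ with $w_0=0$, and $h=h(z')+O(|w_\ell|)$. There $F$ differs from $\Res_\cF F/(w_1\cdots w_\ell)$ by at most
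\begin{equation}
\frac{c}{|w_1\cdots w_\ell|}\Bigl(|w_\ell|+\sum_{i=2}^\ell\Bigl|\frac{w_{i-1}}{w_i}\Bigr|\Bigr),
\end{equation}
whose squared norm over a bounded set of $z'$ is $O(\lambda^{\ell-1})$. It remains to consider the points of these $\ell!$ regions where $F^\ve\neq F$, and the points of the support of $F^\ve$ outside them. At any such point, either some $|l_i|$ is comparable to $\ve$, or two of the $|l_i|$ are comparable, or some $|l_i|\ge c\,d(z')$. In each case one variable $\log|l_i|$ is confined to an interval of length $O(1+|\log d(z')|)$. These points therefore also contribute $O(\lambda^{\ell-1})$, and (\ref{model}) is proved.

At fixed $z'$, the integral of $|w_1\cdots w_\ell|^{-2}$ over $R_\cF$ is $\bigl(2\pi\log_+(\delta^\ell d(z')/\ve)\bigr)^\ell/\ell!$. Also $2\log(1/\ve)=\lambda+O(1)$. Combining this with (\ref{Zsplit}), (\ref{conv}) and (\ref{model}), we get
\begin{equation}\label{Zinf}
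Z_\infty\equiv\lim_{t\to1}\frac{Z^{G/K}_{\mathbf1}}{\lambda^\ell}
=\frac{\pi^\ell(2N\tau_2)^{r/2}\vol(V/\Gamma)}{\ell!\,\vol\cE}\sum_\Lambda\sum_\cF\int_{X_\ell}|\Res_\cF f_\Lambda|^2 .
\end{equation}
The flags are now taken in $\cE$, and the volumes are Euclidean.

\subsection{The residues}

Introduce the periodic functions
\begin{equation}
\|\xi_\alpha\|=|\xi_\alpha|\,e^{-\pi\tau_2(\alpha,a)^2},\qquad\|\chi_\Lambda\|=|\chi_\Lambda|\,e^{-\pi\tau_2B(a)} .
\end{equation}
Then $|f_\Lambda|$ is given by (\ref{phi}) with each factor replaced by its norm.

Let $\gamma$ be a long non-compact root. If a root $\alpha\ne\pm\gamma$ is not orthogonal to $\gamma$, its reflection in $\gamma$ is $\alpha\pm\gamma$. Exactly one of these two roots is compact. On the locus $(\gamma,z)\in\Z+\tau\Z$ their factors $\|\xi\|$ are equal, and so they cancel. Taking the residue there thus removes all roots not orthogonal to $\gamma$, and supplies a factor $(2\pi\sqrt2\,|\eta|^2)^{-1}$.

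Let $\Sigma\subset\Delta^n_+$ be a set of $\ell$ mutually orthogonal long roots. The set $\{\gamma_j\}$ is an example. Let $X_\Sigma\subset\cE$ be the subgroup on which $(\gamma,z)\in\Z+\tau\Z$ for all $\gamma\in\Sigma$, with Haar probability measure $dm_\Sigma$. Iterating the last step in any of the $\ell!$ orders gives
\begin{equation}
|\Res_\cF f_\Lambda|^2=(8\pi^2)^{-\ell}|\eta|^{2r-4\ell}\,\|\chi_\Lambda\|^2\prod_{\alpha\in\Delta_+,\,\alpha\perp\Sigma}\|\xi_\alpha\|^2
\end{equation}
on each component of $X_\Sigma$. The remaining roots are compact, since otherwise there would be $\ell+1$ strongly orthogonal non-compact roots. They are the roots of the centraliser $M\subset K$ of the maximal abelian subspace of $\mf p$ defined by $\Sigma$.

If $\mf g$ is simply laced, the same iteration shows that no other flag has a non-zero residue. Otherwise, the remaining flags contribute non-negative terms to (\ref{Zinf}). Using $\vol\cE=(\tau_2/2)^\ell\vol X_\Sigma$, we find
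\begin{equation}\label{asym}
Z_\infty\ \ge\ \frac{(2N)^{r/2}\vol(V/\Gamma)}{(4\pi)^\ell}\;\frac1{(\sqrt{\tau_2}\,|\eta|^2)^\ell}\sum_\Sigma Z_\Sigma ,
\end{equation}
with equality in the simply laced case, where
\begin{equation}\label{ZS}
Z_\Sigma=(\sqrt{\tau_2}\,|\eta|^2)^{r-\ell}\int_{X_\Sigma}dm_\Sigma\sum_\Lambda\|\chi_\Lambda\|^2\prod_{\alpha\in\Delta_+,\,\alpha\perp\Sigma}\|\xi_\alpha\|^2 .
\end{equation}
For imaginary $\tau$ we have $\chi_\Lambda(0;\tau)>0$, and so $Z_\Sigma>0$.

\subsection{The subleading terms}

Since $Z$ is positive semidefinite, (\ref{Zinf}) shows that every $Z_{ij}$ is $O(\lambda^\ell)$. We next show that each has a full expansion.

For $\nu_0,\nu_1\in\Gamma^*$, consider the operations
\begin{equation}
f(x,a)\to f(x-\nu_1/N,a),\qquad f(x,a)\to e((\nu_0,x))\,f(x,a+\nu_0/N).
\end{equation}
In (\ref{zak}) they multiply $g_\nu$ by $e((\nu,\nu_1)/N)$ and shift the label $\nu$ by $\nu_0$. Products of such operations span all matrices on $\C^D$. By the derivation of (\ref{Zsplit}), every $Z_{ij}$ is therefore the prefactor in that equation times a fixed linear combination of pairings (\ref{split}) between translates of the $f_\Lambda$.

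Let $A(R)$ be the integral (\ref{split}) with $G_\ve$ replaced by the indicator function of $|u|<R$, for $R\le1$. The real and imaginary parts of its integrand are quotients of real analytic functions on a compact set, and so are globally subanalytic. An absolutely convergent parameter integral of a globally subanalytic function is a polynomial in globally subanalytic functions of the parameter and their logarithms \cite{CLR,CM}. In one variable, such functions have convergent Puiseux expansions. Hence $A(R)$ is a finite sum of terms $R^\alpha\log^jR$ with $\alpha\le2r$, plus $O(R^{2r+\delta})$ for some $\delta>0$.

Up to exponentially small terms,
\begin{equation}
\langle f,f'\rangle_\ve=(\pi\ve^2)^{-r}\int_0^1\frac{2R}{\ve^2}\,e^{-R^2/\ve^2}A(R)\,dR .
\end{equation}
This is a finite sum of terms $\ve^{\alpha-2r}\log^j\ve$, plus $o(1)$. The bound $O(\lambda^\ell)$ excludes negative powers of $\ve$, and also all $j>\ell$. Finally, $\lambda$ does not depend on $\tau$, so modular invariance at each $t$ passes to each coefficient of the expansion. This establishes our last result.

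\paragraph{Result 3.}
\emph{Each of the modular invariants in Results 1 and 2 satisfies
\begin{equation}
Z_\cM(t;\tau)=\sum_{j=0}^\ell Z_\cM^{(j)}(\tau)\,\Bigl(\log\frac1{1-t}\Bigr)^j+o(1)\qquad(t\to1),
\end{equation}
with finite and modular invariant coefficients $Z^{(j)}_\cM$. For the diagonal $G/K$ invariant the degree is exactly the real rank $\ell$. Its leading coefficient is (\ref{Zinf}), which is strictly positive for imaginary $\tau$. For simply laced $\mf g$, this coefficient equals the right-hand side of (\ref{asym}).}

\section{Discussion}
\label{sec:disc}

We have found that the divergence of the proposal in \cite{BF} comes from an infinite number of gauge copies and from a single timelike zero mode. Once these are dealt with, the proposed characters converge. Averaging over the position of the window then gives exact modular invariants. The averaging adds a continuum and leaves the proposed discrete states unchanged.

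Equation (\ref{asym}) has a geometric reading. Far from the origin, the decomposition $G=KAK$ suggests that $G/Ad(K)$ looks like $\ell$ flat directions times the compact coset $K/Ad(M)$. The first factor of $\tau$-dependence in (\ref{asym}) is the partition function of $\ell$ non-compact bosons. The identity component of $X_\Sigma$ in (\ref{ZS}) gives, up to normalisation, the Gaw\c{e}dzki--Kupiainen integral for $K/M$ \cite{GK}, and the other components have the form of twisted sectors. For $SU(2,1)$, for example, one finds one boson times $U(2)/U(1)$. The parameter $\lambda$ plays the role of the length of each flat direction.

Several questions remain. As in rank one, the continuous density at finite cutoff depends on the regulator and need not be positive. We have not expressed it through reflection amplitudes. The decomposition (\ref{spec}) is proved for each $t<1$, but we have not proved one for the individual coefficients $Z^{(j)}_\cM$. The discrete multiplicities are BRST Euler characteristics, as in \cite{BF}, and we have not revisited the no-ghost theorem. The universal cover is not treated.

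Multiplying (\ref{ZGH}) by the partition functions of the reparametrisation ghosts and of an internal theory gives a finite and modular invariant density on the moduli space of the torus. We make no claim about its integral over the cusp, where a bosonic string generally has a tachyon divergence. A supersymmetric version of the construction would be the natural setting in which to study that integral.

\end{document}
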